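\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cart}{\mathbin{\square}}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Separation profiles and planar models of hyperbolic graphs]{Sharp separation profiles and planar models \\ of hyperbolic graphs excluding a (fat) minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

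\begin{abstract}
We prove that a $\delta$-hyperbolic graph excluding a fixed apex minor has separation profile $O(\delta\log(1+\sqrt n/\delta))$, and that this is optimal in both $n$ and $\delta$. For bounded-degree hyperbolic graphs, excluding any finite graph as a fat minor already forces an at most logarithmic profile. The reason is that every hyperbolic graph excluding a fat minor is quasi-isometric, with only additive error, to a planar graph. This proves the coarse Kuratowski conjecture for hyperbolic graphs. We also show that the cut-width profile of the hyperbolic plane has order $(\log n)^2$.
\end{abstract}

\maketitle

\section{Introduction}

Benjamini, Schramm, and Tim\'ar \cite{BST} proposed studying an infinite graph through the balanced separators of its finite subgraphs. The resulting function is a quasi-isometry invariant of bounded-degree graphs, up to constants.

\begin{definition}[Separation profile]
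A \emph{balanced separator} of a finite graph $H$ is a set $S\subset V(H)$ such that no component of $H-S$ has more than $|V(H)|/2$ vertices. Write $\cut(H)$ for the least size of such a set. The \emph{separation profile} of a graph $\Gamma$ is
\[
\sep_\Gamma(n)=\max\{\cut(H):H\subset\Gamma,\ |V(H)|\le n\}.
\]
\end{definition}

Settling a question from \cite{BST}, MacManus and Miraftab \cite{MM} proved that $\sep_\Gamma(n)\le C(A,\delta)\log(n+1)$ whenever $\Gamma$ is connected, $\delta$-hyperbolic, and excludes the apex graph $A$ as a minor. Here a graph is \emph{apex} if deleting some vertex makes it planar, and all logarithms are to base $2$. They leave the dependence on $\delta$ unspecified, except for planar graphs, where they obtain $60+120\delta\log n$. We strengthen their theorem in two directions. The first is to find the optimal bound.

\begin{alphtheorem}\label{thm:sharp}
For every finite apex graph $A$ there is a constant $C_A$ such that, for all $\delta\ge1$ and $n\ge1$, every connected, $A$-minor-free, $\delta$-hyperbolic graph $\Gamma$ satisfies
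\[
\sep_\Gamma(n)\le C_A\,\delta\log\Big(1+\frac{\sqrt n}{\delta}\Big).
\]
Conversely, there are absolute constants $c,\delta_0>0$ such that, for every $\delta\ge\delta_0$, some $\delta$-hyperbolic planar graph $\Gamma$ of maximum degree $4$ satisfies $\sep_\Gamma(n)\ge c\,\delta\log(1+\sqrt n/\delta)$ for all $n\ge1$.
\end{alphtheorem}

The same bounds hold for the tree-width of subgraphs. Kisfaludi-Bak \emph{et al.}\ \cite{KB} had noted that planar $\delta$-hyperbolic graphs can require separators of size $\Omega(\delta\log n)$. Theorem~\ref{thm:sharp} covers the whole range, including the transition to $\sqrt n$ at $n\approx\delta^2$.

It also determines the worst case, for $\delta\ge\delta_0$, in every proper minor-closed class. If the class omits a planar graph, the profile is bounded \cite{RS}. If it contains every apex graph, the worst case has order $\sqrt n$, by \cite{AST} and because the cone over a grid is $1$-hyperbolic. All other classes fall under Theorem~\ref{thm:sharp}.

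The second direction concerns the hypothesis. Minor exclusion can be destroyed by a bounded perturbation of the graph. Its large-scale counterpart is the exclusion of a \emph{fat minor}, in which the pieces of the model must be far apart (see \S\ref{sec:graphs}). This much weaker hypothesis suffices, and the excluded graph need not be apex.

\begin{alphtheorem}\label{thm:fat}
There are an absolute constant $C$ and, for each $t$, a constant $C_t$ with the following property. Let $\delta,K\ge1$ and let $\Gamma$ be a connected $\delta$-hyperbolic graph with no $K$-fat $K_t$ minor. Then every $n$-vertex subgraph of $\Gamma$ has a balanced separator which is covered by at most $C\log(n+1)$ balls in $\Gamma$ of radius $C_t(\delta+K)$. In particular, if $\Gamma$ has bounded degree then $\sep_\Gamma(n)=O(\log n)$.
\end{alphtheorem}

The cone over a grid shows that, without a degree bound, the balls cannot be replaced by vertices. For fat-minor-free graphs that need not be hyperbolic, Bonnet, Le, Pilipczuk, and Pilipczuk \cite{BLPP} find balanced separators covered by $O(n^{1/2+\eps})$ balls of bounded radius. We derive Theorem~\ref{thm:fat} from a structure theorem.

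\begin{alphtheorem}\label{thm:planar}
For each $t$ there is a constant $C_t$ such that, for all $\delta,K\ge1$, every connected $\delta$-hyperbolic graph with no $K$-fat $K_t$ minor is $(1,C_t(\delta+K))$-quasi-isometric to a planar graph.
\end{alphtheorem}

Thus a hyperbolic graph either contains every finite graph as an arbitrarily fat minor, or is quasi-isometric to a planar graph. No degree bound or symmetry is assumed.

Georgakopoulos and Papasoglu \cite{GP} conjectured that a graph with no fat $K_5$ or $K_{3,3}$ minor is quasi-isometric to a planar graph. Albrechtsen \cite{Alb}, who proved a coarse Menger theorem for hyperbolic graphs, singled out the case where the cycle space is generated by short cycles. Theorem~\ref{thm:planar} settles the hyperbolic case of both questions. Without hyperbolicity, graphs excluding a fat minor need not even be uniformly quasi-isometric to graphs excluding some minor \cite{AD}. The closest earlier results we know are due to MacManus and rely on symmetry. They treat finitely presented groups excluding a fat minor \cite{MacFat}, and quasi-transitive graphs quasi-isometric to a minor-excluded graph \cite{MacRig}.

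Finally, MacManus and Miraftab \cite{MM} ask whether hyperbolic planar graphs have a logarithmic \emph{cut-width profile}, defined like $\sep_\Gamma$ with cut-width in place of $\cut$. Huang, Hume, Kelly, and Lam \cite{HHKL} raised this for the hyperbolic plane. The examples behind Theorem~\ref{thm:sharp} show that the answer is no.

\begin{alphtheorem}\label{thm:cw}
The cut-width profile of a bounded-degree graph quasi-isometric to the hyperbolic plane has order $(\log n)^2$.
\end{alphtheorem}

\subsection{Outline}

Theorems~\ref{thm:sharp} and \ref{thm:cw} are proved in \S\ref{sec:crosses}. As in the planar argument of \cite{MM}, we bound the size of a grid minor. In a $k\times k$ grid minor on $n$ vertices, most rows and columns have $O(n/k)$ vertices. Hyperbolicity then yields a small connected set meeting many of them, and we turn this set into an apex vertex.

For Theorem~\ref{thm:planar}, we put a visual metric on the vertex set. In \S\ref{sec:visual} we show that a tripod in this metric, or three separated arms leaving a common ball, produces a fat clique minor. In \S\ref{sec:model} we deduce that, at each scale, the large connected sets are arranged along paths and cycles. Moreover, those at one scale run monotonically along those at the previous scale. Stacking the paths and cycles gives the planar graph, and Theorem~\ref{thm:fat} follows by applying Theorem~\ref{thm:sharp} to it.

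\section{Preliminaries}

\subsection{Graphs}\label{sec:graphs}

Graphs are simple, and $d$ denotes the path metric. We write $P_m$ for the path on $\{1,\dots,m\}$ and $\cart$ for the Cartesian product. An infinite graph is called planar if all its finite subgraphs are. For countable graphs this is equivalent to embeddability in the plane \cite{DS}.

Tree-width and path-width are denoted by $\tw$ and $\pw$. We use two standard facts about a tree-decomposition of a finite graph $H$.
\begin{enumerate}
\item[(D1)] Any family of pairwise intersecting connected subgraphs is met by a single bag.
\item[(D2)] For any non-negative vertex weights, there is a bag $S$ such that every component of $H-S$ carries at most half of the total weight.
\end{enumerate}
By (D2), $\cut(H)\le\tw(H)+1$. We also need the following two results.

\begin{theorem}[Dvo\v r\'ak--Norin \cite{DN}]\label{thm:DN}
If $H\subset\Gamma$ has at most $n$ vertices, then $\tw(H)\le15\sep_\Gamma(n)$.
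\end{theorem}

\begin{theorem}[Demaine--Hajiaghayi \cite{DH}]\label{thm:DH}
For every finite graph $A$ there is $c_A$ such that every finite $A$-minor-free graph $H$ has a $k\times k$ grid minor with $\tw(H)\le c_Ak$.
\end{theorem}

A \emph{$K$-fat model} of a finite graph $J$ in $\Gamma$ assigns a connected subgraph of $\Gamma$, called a \emph{piece}, to each vertex and each edge of $J$. The piece of an edge must meet the pieces of its two ends, and all other pairs of pieces must be at distance at least $K$. If such a model exists, $J$ is a \emph{$K$-fat minor} of $\Gamma$. Discarding and merging pieces shows that every minor of $J$ is then a $K$-fat minor too.

A \emph{$(1,a)$-quasi-isometry} is a map which changes distances by at most $a$ and has $a$-dense image.

\subsection{Hyperbolicity}

As in \cite{MM}, a connected graph is \emph{$\delta$-hyperbolic} if all vertices $w,x,y,z$ satisfy
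\[
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(x,w)+d(y,z)\}+2\delta.
\]
Given a root $o$, the \emph{height} of $x$ is $|x|=d(o,x)$, and the \emph{Gromov product} is $(x|y)=\frac12(|x|+|y|-d(x,y))$. We have $0\le(x|y)\le\min\{|x|,|y|\}$. Taking $w=o$ above gives $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$, and repeated bisection gives
\begin{equation}\label{eq:chain}
(x_0|x_N)\ge\min_{1\le i\le N}(x_{i-1}|x_i)-\delta\lceil\log N\rceil.
\end{equation}

\section{Separation profiles via crosses}\label{sec:crosses}

\subsection{The upper bound}

We begin with a version of the Helly property for quasiconvex sets; compare Chepoi--Dragan--Vax\`es \cite{CDV}.

\begin{lemma}\label{lem:helly}
Let $\delta\ge1$, and let $X_1,\dots,X_q$ be pairwise intersecting connected subgraphs of a $\delta$-hyperbolic graph, each with at most $\ell$ vertices. Then some vertex lies within distance $4\delta+2\delta\log(1+2\ell/\delta)$ of every $X_s$.
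\end{lemma}

\begin{proof}
Fix a root $o$. Say $h=d(o,X_1)$ is the largest of the distances $d(o,X_s)$, and pick $x\in X_1$ of height $h$. Given $s$, walk from $x$ inside $X_1$ to $X_s$, and then inside $X_s$ towards a lowest vertex of $X_s$. Stop this second stage at its first vertex $y$ of height $h$. The walk has length at most $2\ell$ and never drops below height $h$.

Cut the walk into $N=\lceil2\ell/\delta\rceil$ parts of length at most $\lceil\delta\rceil\le2\delta$. The ends of each part have Gromov product at least $h-\delta$. By \eqref{eq:chain}, $d(x,y)=2h-2(x|y)\le2\delta(1+\lceil\log N\rceil)$.
\end{proof}

The next proof builds an apex minor from a grid and a connected set attached to it in many places, an idea which goes back to Eppstein \cite{Epp}.

\begin{proposition}\label{prop:upper}
Let $A$ be a finite apex graph, let $\delta\ge1$, and let $\Gamma$ be connected, $A$-minor-free and $\delta$-hyperbolic. If an $n$-vertex subgraph $H\subset\Gamma$ has a $k\times k$ grid minor, then $k=O_A(\delta\log(1+\sqrt n/\delta))$.
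\end{proposition}

\begin{proof}
Let $A-a$ be planar. Choose a plane graph $A'$ with a Hamilton cycle $v_1\dots v_p$ which has $A-a$ as a minor; a large grid of even side will do. Call an edge of $A'$ \emph{left} if it lies on or inside this cycle, and \emph{right} otherwise. This is a two-page book embedding \cite{BK}: the ends of two edges of the same kind never interlace.

Put $q=2p$ and $b=\lfloor k/(2q+1)\rfloor$. Note that $k\le\sqrt n$. If $b\le\delta$, then $k=O_A(\min\{\delta,\sqrt n\})$, which suffices since $\log(1+u)\ge\min\{1,u\}$. So assume $b>\delta$, whence $\sqrt n>\delta$.

Let $B_{i,j}\subset V(H)$ be the branch sets of the grid. \emph{Row} $i$ is $\bigcup_jB_{i,j}$ and \emph{column} $j$ is $\bigcup_iB_{i,j}$. Take consecutive intervals $I_0,\dots,I_{2q}\subset\{1,\dots,k\}$ of size $b$, and put $M=I_1\cup\dots\cup I_{2q-1}$. For $1\le s\le q$, averaging gives $i_s\in I_{2s-1}$ such that row $i_s$ and column $i_s$ have at most $2n/b$ vertices in total. The \emph{crosses}
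\[
X_s=\bigcup_{j\in M}(B_{i_s,j}\cup B_{j,i_s})
\]
are connected and pairwise intersect. By Lemma~\ref{lem:helly}, there is a connected set $S\subset V(\Gamma)$, formed by $q$ geodesics from one vertex, which meets every $X_s$ and satisfies
\[
|S|\le1+q\Big(4\delta+2\delta\log\Big(1+\frac{4n}{b\delta}\Big)\Big)=O_A\big(\delta\log(1+\sqrt n/\delta)\big).
\]
It remains to show that $b<|S|+q$.

Suppose otherwise. Call a row or column \emph{clean} if it misses $S$. Each of our intervals then indexes at least $q$ clean rows and $q$ clean columns. After transposing the grid if necessary, there are $p$ values of $s$ for which $S$ meets some $B_{i_s,j_s}$ with $j_s\in M$. For each of them let $i_s^+\in I_{2s-1}\cup I_{2s}$ be the first clean row after $i_s$, and add to $S$ the sets $B_{i,j_s}$ with $i_s\le i<i_s^+$. The resulting set $S'$ is connected and adjacent to each $B_{i_s^+,j_s}$. It misses all clean rows, and all clean columns outside $M$. Rename the $p$ rows $i_s^+$ as $r_1<\dots<r_p$.

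Choose $p$ clean columns in $I_0$ and number them $1,\dots,p$ moving away from $M$. Represent a left edge $v_\alpha v_\beta$, where $\alpha<\beta$, by the part of column number $\beta-\alpha$ between rows $r_\alpha$ and $r_\beta$. Represent right edges in $I_{2q}$ in the same way. Represent $v_\alpha$ by the shortest part of row $r_\alpha$ which spans $M$ and reaches the columns of all edges at $v_\alpha$.

If $v_\alpha v_\beta$ is an edge and $\alpha<\gamma<\beta$, then every edge of the same kind at $v_\gamma$ has both ends among $v_\alpha,\dots,v_\beta$. It therefore uses a column closer to $M$. So the part of a column representing an edge meets the other chosen parts only at its ends. We obtain a model of $A'$ in $\Gamma-S'$ whose branch sets are all adjacent to $S'$. Hence $A$ is a minor of $\Gamma$, a contradiction.
\end{proof}

\subsection{Extremal examples}

For $m\ge1$, let $\Gamma_m$ have the vertices $(x,y)$ with $y\in\ZZ$ and $x\in2^{-\lfloor y/m\rfloor}\ZZ$. Join consecutive vertices on each horizontal line, and join $(x,y)$ to $(x,y+1)$. This is a planar graph of maximum degree $4$.

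The rectangles $[am2^{-j},(a+1)m2^{-j}]\times[jm,(j+1)m]$, for $a,j\in\ZZ$, form a copy of the binary tiling of the hyperbolic plane. In $\Gamma_m$, each tile has diameter $O(m)$ and disjoint tiles are at distance at least $m/4$. So $\Gamma_m$, rescaled by $1/m$, is quasi-isometric to the hyperbolic plane with constants independent of $m$. By quasi-isometry invariance of hyperbolicity, $\Gamma_m$ is $\delta_0m$-hyperbolic for an absolute constant $\delta_0\ge1$.

\begin{proposition}\label{prop:lower}
For every integer $r\ge3$, the graph $\Gamma_m$ has a subgraph $H$ on at most $64^rm^2$ vertices with $\tw(H)+1\ge rm/3$ and $\pw(H)+1\ge r^2m/3$.
\end{proposition}

\begin{proof}
Let $T$ be the complete ternary tree of depth $r$; it is well known that $\pw(T)\ge r$. To each node $u$ of depth $e$ assign a closed interval $I_u$ of length $m2^{-er}$ with ends in $2^{-er}\ZZ$, so that the children of $u$ receive disjoint subintervals of $I_u$.

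The \emph{rows} of $u$ are the $rm$ horizontal paths over $I_u$ with $(e+2)rm\le y<(e+3)rm$. The \emph{columns} of $u$ are $rm$ vertical paths over distinct points of $I_u\cap2^{-(e+1)r}\ZZ$, each spanning $(e+1)rm\le y<(e+3)rm$. Every column of $u$ meets every row of $u$ and every row of its parent. Pair off the rows and columns of $u$ to form $rm$ \emph{crosses}, and let $H$ be the union of all crosses. There are at most $4^r$ nodes, and a cross has at most $8^rm$ vertices, so $|V(H)|\le64^rm^2$. A vertex lies in at most one row and two columns, hence in at most three crosses.

By (D1), any tree-decomposition of $H$ has a bag meeting all crosses of the root. This gives the first bound. Now take a path-decomposition, and let $J_u$ be the set of positions whose bags meet all crosses of $u$. Each $J_u$ is an interval, and (D1) gives $J_u\cap J_v\ne\emptyset$ whenever $uv\in E(T)$. These intervals thus define a path-decomposition of $T$, so some position lies in $r+1$ of them. Its bag meets at least $(r+1)rm$ crosses.
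\end{proof}

\subsection{Deducing Theorems~\ref{thm:sharp} and \ref{thm:cw}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Proposition~\ref{prop:upper} and Theorem~\ref{thm:DH}, every $H\subset\Gamma$ with at most $n$ vertices satisfies
\begin{equation}\label{eq:tw}
\cut(H)\le\tw(H)+1\le C_A\,\delta\log(1+\sqrt n/\delta).
\end{equation}
For the converse take $\Gamma_m$ with $m=\lfloor\delta/\delta_0\rfloor$. If $n\ge64^3m^2$, apply Proposition~\ref{prop:lower} with the largest $r$ such that $64^rm^2\le n$. Otherwise, use the square grid of side $\min\{m,\lfloor\sqrt n\rfloor\}=\Omega(\sqrt n)$ contained in $\Gamma_m$. Either way we find $H$ on at most $n$ vertices with $\tw(H)+1=\Omega(\delta\log(1+\sqrt n/\delta))$. Since $\sep_{\Gamma_m}(n)\ge1$, Theorem~\ref{thm:DN} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
For bounded-degree graphs, and up to constants in both the argument and the value, the cut-width profile is a quasi-isometry invariant and is at most $\sep_\Gamma(n)\log n$ \cite{HHKL}. So it suffices to consider $\Gamma_1$, and the upper bound follows from Theorem~\ref{thm:sharp}. Cut-width is at least path-width, so Proposition~\ref{prop:lower} gives the lower bound.
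\end{proof}

\section{Fat minors via visual metrics}\label{sec:visual}

For the rest of the paper, let $t\ge3$ and $\delta,K\ge1$, and let $\Gamma$ be a connected $\delta$-hyperbolic graph with no $K$-fat $K_t$ minor. Put $\Delta=\lceil\max\{\delta,K\}\rceil$ and $m=t^{15}$.

\subsection{Books}

We will find fat clique minors through the following graphs.

\begin{lemma}\label{lem:book}
Let $T_1,T_2,T_3$ be disjoint trees, each with vertices labelled $1,\dots,m$. Both of the following graphs have a $K_t$ minor.
\begin{enumerate}
\item[(a)] The product $T\cart P_m$, where $T$ is obtained from $T_1\cup T_2\cup T_3$ by adding edges $u_1u_2$ and $u_1u_3$ with $u_s\in T_s$.
\item[(b)] The graph obtained from $(T_1\cup T_2\cup T_3)\cart P_m$ by adding, for each label $j$, a vertex adjacent to the three vertices $(j,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose some $T_s$ has at least $t$ leaves. In $T_s\cart P_m$, contract the copy of $P_m$ over each leaf, and contract the non-leaves in each copy of $T_s$. This exhibits $K_{t,t}$, and so $K_t$, as a minor. We may therefore assume that each $T_s$ is covered by fewer than $t$ paths starting at any prescribed vertex.

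A \emph{spider} consists of three paths of length $t$, its legs, glued at one end. The \emph{book} consists of $t^3$ spiders in sequence, with each non-central vertex joined to its copy in the next spider. In case (a), $T$ contains a spider centred at $u_1$, so $T\cart P_m$ contains the book. In case (b), some $t^{12}$ labels lie on a single path in each of the three trees. Applying the Erd\H os--Szekeres theorem twice, some $t^3$ of these occur in the same order on all three paths, up to reversal. The added vertices with these labels are the centres of the spiders in a subdivision of the book.

It remains to find $K_t$ in the book. Fill the first leg of a spider with $t$ tokens. A \emph{move} slides one token through unoccupied vertices to a non-central vertex. In $t$ moves we can put any two given tokens next to each other on the second leg, and the rest on the third. Another $t$ moves undo this. So there is a sequence of at most $t^3$ moves which makes every pair of tokens adjacent at some time. Perform the $a$th move in the $a$th spider. The sets of vertices visited by the tokens form a model of $K_t$.
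\end{proof}

\subsection{The visual metric}

Fix a root $o$ and a breadth-first spanning tree of $\Gamma$. Let $\gamma_x$ be the tree path from $o$ to $x$, and call its vertices the \emph{ancestors} of $x$. If $u\in\gamma_x$ and $v\in\gamma_y$, then $(u|v)\le(x|y)$ by the triangle inequality.

Frink's lemma (see \cite{Sch}) says the following. If a symmetric function $q\ge0$ vanishes exactly on the diagonal and satisfies $q(x,z)\le2\max\{q(x,y),q(y,z)\}$, then some metric lies between $q/4$ and $q$. As $\Delta\ge\delta$, there is thus a metric $\rho$ on $V(\Gamma)$ with
\begin{equation}\label{eq:visual}
\tfrac14\,2^{-(x|y)/\Delta}\le\rho(x,y)\le2^{-(x|y)/\Delta}\le1\qquad(x\ne y).
\end{equation}
Write $\sigma_i=2^{-i-2}$, and let $x^i$ be the ancestor of $x$ at height $i\Delta$, when it exists.

\begin{lemma}\label{lem:dict}
Let $i,a\ge0$ be integers.
\begin{enumerate}
\item If $0<\rho(x,y)\le\sigma_i$, then $x^i$ exists.
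\item If $\rho(x,y)\le2^a\sigma_i$ and $x^i,y^i$ exist, then $d(x^i,y^i)\le(2a+4)\Delta$.
\item If $\rho(x,y)\ge2^a\sigma_i$ and $u\in\gamma_x$, then $d(u,\gamma_y)\ge|u|-(i+2-a)\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:visual}. In (1), $|x|\ge(x|y)\ge i\Delta$. In (2) we may assume $x\ne y$. Then $(x|y)\ge(i-a)\Delta$, and \eqref{eq:chain} applied to $x^i,x,y,y^i$ gives $(x^i|y^i)\ge(i-a-2)\Delta$. In (3), $(x|y)\le(i+2-a)\Delta$, and every $v\in\gamma_y$ satisfies $d(u,v)\ge|u|-(u|v)\ge|u|-(x|y)$.
\end{proof}

Fix a non-empty finite set $Z\subset V(\Gamma)$ which is closed under taking ancestors. No constant below depends on $Z$. For subsets of $Z$, distances, diameters and closed balls $B(z,r)\subset Z$ refer to $\rho$. For subgraphs of $\Gamma$, distances refer to $d$.

An \emph{$\eps$-chain} is a sequence in $Z$ with consecutive terms at distance at most $\eps$. A subset of $Z$ is \emph{$\eps$-connected} if any two of its points are joined by an $\eps$-chain inside it, and \emph{$\eps$-components} are defined accordingly. Suppose $E$ is $\eps$-connected with diameter at least $R$. Adding one point at a time shows that each $x\in E$ lies in an $\eps$-connected subset of $E$ with diameter in $[R,R+\eps]$.

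\subsection{Ladders}

Let $\eps,\eta>0$. Let $W\subset Z$ consist of $3m$ points which are pairwise at least $\eta$ apart, each lying within $\eps$ of some other point of $Z$. Call $i\in20\ZZ$ \emph{admissible} if
\[
2^9\eps\le\sigma_i\le2^{-30}\eta.
\]
In that case $i\ge28$, and $w^{i+9}$ exists for all $w\in W$. Define a graph $F_i$ on $W$ by joining $w$ to $w'$ if some $\sigma_i$-connected set meets $B(w,64\sigma_i)$ and $B(w',64\sigma_i)$, and misses $B(w'',32\sigma_i)$ for every other $w''\in W$. Cutting a chain at its successive visits to the balls $B(w,32\sigma_i)$ shows the following.
\begin{enumerate}
\item[$(*)$] If an $\eps$-connected set contains $W'\subset W$ and misses $B(w,32\sigma_i)$ for all $w\in W\setminus W'$, then $F_i[W']$ is connected.
\end{enumerate}
Let $F_i^+$ be $F_i\cart P_m$ with a pendant vertex attached to each vertex $(w,1)$.

\begin{lemma}\label{lem:ladder}
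If $\eta/\eps$ is large enough in terms of $t$, then for some admissible $i$ there is a $K$-fat model of $F_i^+$ of the following form. The pendant vertex at $(w,1)$ is represented by $w^{i-10}$, the pendant edge by the part of $\gamma_w$ from $w^{i-10}$ to $w^{i-9}$, and all other pieces lie at height at least $(i-9)\Delta$.
\end{lemma}

\begin{proof}
Let $j$ be admissible and let $E$ witness an edge $ww'$ of $F_j$. As $E$ has at least two points, $x^j$ exists for all $x\in E$. Whenever $x,y\in E$ and $\rho(x,y)\le\sigma_j$, join $x^j$ to $y^j$ by a geodesic. By Lemma~\ref{lem:dict}(2) it has length at most $4\Delta$. Likewise, join each of $w^j$ and $(w')^j$ to some $x^j$, with $x\in E$, by a geodesic of length at most $16\Delta$. Call the resulting connected subgraph a \emph{rung}. Its heights lie in $[(j-8)\Delta,(j+8)\Delta]$.

Let $w''\in W\setminus\{w,w'\}$. By Lemma~\ref{lem:dict}(3), the path $\gamma_{w''}$ is at distance at least $3\Delta$ from each $x^j$, and at least $28\Delta$ from $w^j$ and $(w')^j$. So it is at distance at least $\Delta$ from the rung.

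The number of admissible indices tends to infinity with $\eta/\eps$, while the number of graphs on $W$ depends only on $t$. So we may find $m(3m)^2$ admissible indices $j$ with the same graph $F_j$. Let $i$ be the least, and split them into $m$ consecutive groups of equal size.

If the $a$th group has least element $j$ and greatest element $j'$, represent $(w,a)$ by the part of $\gamma_w$ from $w^{j-9}$ to $w^{j'+9}$. The parts of $\gamma_w$ between these represent the edges of $\{w\}\times P_m$. Represent the edges of the $a$th copy of $F_i$ by rungs, using distinct indices from the $a$th group. Add the pendant pieces as in the statement.

By Lemma~\ref{lem:dict}(3),
\begin{equation}\label{eq:vertical}
d(u,\gamma_{w'})\ge18\Delta\quad\text{if $w\ne w'$, $u\in\gamma_w$ and $|u|\ge(i-10)\Delta$.}
\end{equation}
This separates pieces on different paths $\gamma_w$, and we have separated each rung from the paths not at its ends. In every remaining non-incident pair of pieces, the heights differ by at least $\Delta\ge K$.
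\end{proof}

\subsection{Tripods and arms}

\begin{proposition}\label{prop:obstructions}
There is $\Lambda\ge10$, depending only on $t$, such that the following hold for all $\eps>0$.
\begin{enumerate}
\item Let $a_1,a_2,a_3$ lie in one $\eps$-connected set and be pairwise more than $3\Lambda\eps$ apart. Then there are sets $N_s$ with $a_s\in N_s\subset B(a_s,\Lambda\eps)$ such that no $\eps$-connected subset of $Z\setminus(N_1\cup N_2\cup N_3)$ is at distance at most $\eps$ from all three.
\item Let $r\ge\Lambda\eps$. Among any three $\eps$-connected sets of diameter at least $\Lambda r$ which meet a common ball $B(z,r)$, some two are at distance at most $\Lambda\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Lambda\ge2^{12m+5}$ so large that Lemma~\ref{lem:ladder} applies with $\eta=\Lambda\eps/(4m)$.

(1) Let $E_s$ be an $\eps$-chain from $a_s$, stopped when it first reaches distance at least $\Lambda\eps/2$ from $a_s$. Considering distances from $a_s$, we find a set $W_s\subset E_s$ of $m$ points, including $a_s$, which are pairwise at least $\eta$ apart. Apply Lemma~\ref{lem:ladder} to $W=W_1\cup W_2\cup W_3$ to obtain $i$, and put
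\[
N_s=\bigcup_{w\in W_s}B(w,32\sigma_i)\subset B(a_s,\Lambda\eps).
\]
By $(*)$, each $F_i[W_s]$ has a spanning tree $T_s$. Suppose an $\eps$-connected set avoids the sets $N_s$ and comes within $\eps$ of each. It then meets $B(u_s,64\sigma_i)$ for some $u_s\in W_s$, for each $s$, so $u_1u_2$ and $u_1u_3$ are edges of $F_i$. Lemma~\ref{lem:book}(a) now gives a $K$-fat $K_t$ minor, a contradiction.

(2) Suppose $E_1,E_2,E_3$ are such sets and are pairwise more than $\Lambda\eps$ apart. For $1\le j\le m$ put $r_j=2^{12j}r$. Each $E_s$ meets $B(z,r)$ and is not contained in $B(z,r_m)$. So it contains a point $w_{s,j}$ with $r_j\le\rho(z,w_{s,j})\le2r_j$. These $3m$ points are pairwise at least $\eta$ apart. Lemma~\ref{lem:ladder} gives $i$ and a model of $F_i^+$. By $(*)$, $F_i$ contains a tree $T_s$ on $\{w_{s,1},\dots,w_{s,m}\}$ for each $s$.

Choose integers $g_j$ with $4r_j\le\sigma_{g_j}<8r_j$. We have $g_j\ge0$ since $\Lambda r\le1$, and $g_j\le i-30$ since $\sigma_{g_j}\ge\eta$. Let $Y_j$ consist of the parts of the three paths $\gamma_{w_{s,j}}$ between heights $g_j\Delta$ and $(i-10)\Delta$, together with geodesics joining their lower ends. These geodesics have length at most $4\Delta$, by Lemma~\ref{lem:dict}(2).

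If $j<l$, then $\rho(w_{s,j},w_{s',l})\ge r_l-2r_j\ge2^7\sigma_{g_j}$. Lemma~\ref{lem:dict}(3) therefore gives $d(Y_j,Y_l)\ge5\Delta-2\Delta-2\Delta=\Delta$. By \eqref{eq:vertical}, $Y_j$ is at distance at least $16\Delta$ from the pendant edges belonging to points $w_{s,l}$ with $l\ne j$. Comparing heights, it is at distance at least $\Delta$ from all non-pendant pieces.

Thus, for each $j$, we may replace the three pendant vertices with label $j$ by the single piece $Y_j$. This gives a $K$-fat model of the graph in Lemma~\ref{lem:book}(b), a contradiction.
\end{proof}

From here on, the excluded fat minor is used only through the next lemma. Its first part is a discrete form of the absence of triods, familiar from continuum theory.

\begin{lemma}\label{lem:two}
Let $\eps>0$.
\begin{enumerate}
\item There are no $\eps$-connected sets $E_1,E_2,E_3$ with a common point such that each $E_s$ contains a point $a_s$ at distance more than $3\Lambda\eps$ from the other two sets.
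\item Let $r\ge2\Lambda^2\eps$, and let $E$ be $\eps$-connected with diameter at least $4\Lambda r$. Then there is $b\in E$ such that every $\eps$-connected set of diameter at least $\Lambda r$ which meets $B(b,r)$ is at distance at most $\Lambda\eps$ from $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose such sets exist, and take $N_1,N_2,N_3$ from Proposition~\ref{prop:obstructions}(1). Then $N_s$ misses $E_{s'}$ for $s'\ne s$. Follow an $\eps$-chain in $E_s$ from the common point towards $a_s$, stopping just before it enters $N_s$. The union of the three chains contradicts the choice of the sets $N_s$.

(2) Two points realising the diameter of $E$, and a point about halfway from the first, give $a_1,a_2,a_3\in E$ which are pairwise at least $2\Lambda r-\eps>3\Lambda^2\eps$ apart. Apply Proposition~\ref{prop:obstructions}(1) at scale $\Lambda\eps$ to obtain sets $N_s\subset B(a_s,\Lambda^2\eps)$. These are pairwise more than $\eps$ apart.

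Since $E$ is $\eps$-connected, after relabelling there are $\eps$-connected sets $E_2,E_3\subset E\setminus(N_1\cup N_2\cup N_3)$ such that $E_s$ comes within $\eps$ of both $N_1$ and $N_s$. Their union cannot be $\Lambda\eps$-connected, so $\rho(E_2,E_3)>\Lambda\eps$. Both meet $B(a_1,r)$ and have diameter at least $2\Lambda r-(2\Lambda^2+3)\eps\ge\Lambda r$. By Proposition~\ref{prop:obstructions}(2), we may take $b=a_1$.
\end{proof}

\section{Planar models via strands}\label{sec:model}

Fix a power of two $\lambda\ge100\Lambda^2$, depending only on $t$, and put
\[
\eps_k=\lambda^{-k}\quad(k\in\ZZ),\qquad L=\Delta\log\lambda .
\]
Thus $2^{-(x|y)/\Delta}=\lambda^{-(x|y)/L}$. We build a graph with one level for each scale $\eps_k$. This follows the pattern of a hyperbolic approximation \cite[Ch.~6]{BS}; the work lies in keeping the graph planar.

\subsection{Cells and strands}

\begin{lemma}\label{lem:cells}
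Suppose every $\eps_k$-component of $Y\subset Z$ has diameter at least $\eps_{k-2}$. Then there are a partition of $Y$ into \emph{cells} and a graph of maximum degree at most $2$ on the set of cells such that:
\begin{enumerate}
\item the cells meeting any $\eps_{k-1}$-connected subset of $Y$ of diameter at most $\eps_{k-2}$ are pairwise adjacent;
\item every cell, and every union of two adjacent cells, lies in an $\eps_{k-1}$-connected subset of $Y$ of diameter at most $\eps_{k-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset as in (1) a \emph{patch}. Let $G$ be the graph on $Y$ in which two points are adjacent if they lie in a common patch. Put $r=3\Lambda\eps_{k-1}$. For $x\in Y$, choose an $\eps_k$-connected set $E_x\subset Y$ containing $x$ with diameter in $[4\Lambda r,4\Lambda r+\eps_k]$, and let $b_x\in E_x$ be given by Lemma~\ref{lem:two}(2). If $y\in Y\cap B(b_x,r)$, then $\rho(E_x,E_y)\le\Lambda\eps_k$, so $E_x\cup E_y$ is a patch. Hence
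\begin{equation}\label{eq:anchor}
d_G(x,y)\le1\qquad\text{for all }y\in Y\cap B(b_x,r).
\end{equation}

Choose a maximal set of \emph{centres} at pairwise $G$-distance at least $5$. Assign each point of $Y$ to a nearest centre in $G$, breaking ties by a fixed order. The resulting cells are connected in $G$, have $G$-radius at most $4$, and contain the $G$-balls of radius $2$ about their centres. Declare two cells adjacent if an edge of $G$ joins them. Then (1) holds.

For a $G$-connected set $U$, let $U^+$ be the union of the patches which meet $U$. It contains $U$, is $\eps_{k-1}$-connected, and lies within $G$-distance $1$ of $U$. If $U$ is a cell or a union of two adjacent cells, then $\diam U^+\le19\eps_{k-2}$. This gives (2).

Finally, suppose a cell $c_0$ is adjacent to distinct cells $c_1,c_2,c_3$ with centres $x_1,x_2,x_3$. The sets $(c_0\cup c_s)^+$ have a common point, and $b_{x_s}\in c_s$ by \eqref{eq:anchor}. For $s'\ne s$, the set $(c_0\cup c_{s'})^+$ has $G$-distance at least $2$ from $x_s$, so by \eqref{eq:anchor} it misses $B(b_{x_s},r)$. This contradicts Lemma~\ref{lem:two}(1) at scale $\eps_{k-1}$.
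\end{proof}

For $k\ge0$, let $Z_k=\{x\in Z:|x|\ge kL\}$. Call an $\eps_k$-component of $Z_k$ \emph{long} if its diameter is at least $\eps_{k-5}$, and \emph{short} otherwise. Let $Y_k$ be the union of the long components. The \emph{cells of level $k$} are the cells of $Y_k$ from Lemma~\ref{lem:cells}, together with the short components, which we treat as isolated cells. Cells of different levels are regarded as distinct. Write $c_k(x)$ for the cell of level $k$ containing $x\in Z_k$.

A \emph{strand} is a component of the adjacency graph on the cells of one level. Every strand is a path, possibly trivial, or a cycle. By Lemma~\ref{lem:cells}(1), each $\eps_k$-component of $Z_k$ is covered by a single strand. The diameter of a collection of cells means the diameter of their union.

A strand of level $k$ is \emph{large} if its diameter exceeds $6\eps_{k-5}$, and \emph{small} otherwise. We divide each large strand into edge-disjoint subpaths, called \emph{segments}, with diameters in $[\eps_{k-5},3\eps_{k-5}]$. To do so, repeatedly cut off a shortest initial subpath of diameter at least $\eps_{k-5}$, and merge the remainder into the last one. There are at least three segments, and each has interior cells. The end cells of the segments are called \emph{markers}. In a small strand we choose one arbitrary cell as the only marker.

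\subsection{Passing between levels}

Every cell $c$ of level $k+1$ lies in an $\eps_k$-connected subset of $Z_k$ of diameter at most $\eps_{k-4}$. The union of two adjacent such cells lies in one of diameter at most $\eps_{k-2}$. Choose a point $p(c)\in c$ and put $\theta(c)=c_k(p(c))$. By Lemma~\ref{lem:cells}(1), $\theta$ sends adjacent cells to equal or adjacent cells. So it maps each strand of level $k+1$ into a strand of level $k$, its \emph{parent}.

Let $J$ be a segment of level $k$. A \emph{crossing} of $J$ is a subpath of a strand of level $k+1$ such that $\theta$ maps its two ends to the two ends of $J$, and its interior cells to interior cells of $J$.

\begin{lemma}\label{lem:crossing}
Every segment has at most one crossing.
\end{lemma}

\begin{proof}
Suppose $I_1,I_2$ are distinct crossings of a segment $J$ of level $k$. Let $X_s\subset Y_{k+1}$ be the union of the interior cells of $I_s$. Since degrees are at most $2$, all neighbours of an interior cell of $I_s$ lie in $I_s$. The interior of $I_s$ is thus a component of the graph induced on the cells which map to the interior of $J$, and it determines $I_s$. So no interior cell of $I_1$ is equal or adjacent to one of $I_2$. By Lemma~\ref{lem:cells}(1),
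\begin{equation}\label{eq:apart}
\rho(X_1,X_2)>\eps_k\ge\Lambda\eps_{k+1}.
\end{equation}

Some cell of $J$ is at distance at least $10\eps_{k-4}$ from both end cells. Otherwise, two equal or adjacent cells of $J$ would be that close to the two different ends, and we would have $\diam J\le40\eps_{k-4}+5\eps_{k-3}<\eps_{k-5}$. This cell is the image of an interior cell of $I_1$, so it contains a point $x\in X_1$.

The end cells of $I_1$ and $I_2$ meet the end cells of $J$ and have diameter at most $\eps_{k-2}$. They therefore miss $B=B(x,5\eps_{k-4})$. It follows that any $\eps_{k+1}$-connected subset of $Y_{k+1}\cap B$ which meets $X_s$ is contained in $X_s$.

Choose an $\eps_{k+1}$-connected set $E\subset Y_{k+1}$ containing $x$ with diameter in $[\eps_{k-4},2\eps_{k-4}]$. Then $E\subset X_1$. Let $b\in E$ be given by Lemma~\ref{lem:two}(2) with $r=2\eps_{k-3}$. Some interior cell $c'$ of $I_2$ has $\theta(c')=\theta(c_{k+1}(b))$, and so $\rho(b,p(c'))\le\eps_{k-2}+\eps_{k-3}\le r$.

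Choose an $\eps_{k+1}$-connected set $E'\subset Y_{k+1}$ containing $p(c')$, again with diameter in $[\eps_{k-4},2\eps_{k-4}]$. Then $E'\subset B$, so $E'\subset X_2$. But the choice of $b$ gives $\rho(E,E')\le\Lambda\eps_{k+1}$, contradicting \eqref{eq:apart}.
\end{proof}

We now straighten $\theta$ into a map $\psi$ whose values are markers. Let $\Sigma'$ be a strand with parent $\Sigma$.
\begin{itemize}
\item If $\Sigma$ is small, $\psi$ sends all of $\Sigma'$ to its marker.
\item If $\Sigma$ is large and $\theta(\Sigma')$ contains no marker, then $\theta(\Sigma')$ lies in one segment, and $\psi$ sends all of $\Sigma'$ to one end of that segment.
\item Otherwise, orient $\Sigma'$ and let $\psi(c)$ be the marker most recently visited by $\theta$, at or before $c$. If $\Sigma'$ is a path, the cells before the first visit are sent to the first marker visited.
\end{itemize}
In every case, $\psi(c)$ and $\theta(c)$ lie in a common segment or a common small strand.

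For large $\Sigma$, let $\Sigma^*$ be the path or cycle whose vertices are the markers and whose edges are the segments. The value of $\psi$ changes only when a crossing is completed, and it then moves along the corresponding edge of $\Sigma^*$. By Lemma~\ref{lem:crossing}, $\psi$ therefore traces a trail in $\Sigma^*$, that is, a walk with no repeated edge. This trail is closed if $\Sigma'$ is a cycle, and the trails of different children of $\Sigma$ are edge-disjoint.

\subsection{The planar model}

Let $\Pi$ be the finite graph whose vertices are the cells of all levels, with the following edges:
\begin{itemize}
\item the edges of the strands;
\item \emph{fan edges}, joining one end of each segment to all other cells of that segment, and the marker of each small strand to all other cells of that strand;
\item an edge from $c$ to $\psi(c)$, for each cell $c$ of positive level.
\end{itemize}
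Level $0$ consists of the single cell $Z$, so $\Pi$ is connected.

\begin{lemma}\label{lem:planar}
The graph $\Pi$ is planar.
\end{lemma}

\begin{proof}
Let $\Pi_\Sigma$ be the subgraph induced on a strand $\Sigma$ and all its descendants. We show, by downward induction on the level, that $\Pi_\Sigma$ can be drawn in a closed disc with $\Sigma$ running along the boundary.

Draw $\Sigma$ along the boundary and its fan edges as chords. If $\Sigma$ is large, the chords joining the ends of the segments form a copy of $\Sigma^*$ on the boundary of an empty subdisc.

Consider a child $\Sigma'$ on which $\psi$ is not constant. Its trail moves in one direction along $\Sigma^*$ and goes round at most once. If $\Sigma'$ is a path, place the disc containing $\Pi_{\Sigma'}$ in the empty subdisc, in a thin strip alongside the trail, with $\Sigma'$ facing the trail and running in the same direction. The edges $c\psi(c)$ can then be drawn without crossings. The strips of different children can be chosen to meet only in markers, as their trails are edge-disjoint. If $\Sigma'$ is a cycle, its trail is all of $\Sigma^*$, so $\psi$ is constant on every other child. We then place its disc in the middle of the empty subdisc and draw the edges $c\psi(c)$ across the surrounding annulus.

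Finally, suppose $\psi$ is constant on $\Sigma'$, with value $v$. Then $\Pi_{\Sigma'}$ together with $v$ is planar, since $v$ can be placed outside the disc. This graph meets the rest of $\Pi_\Sigma$ only in $v$, so it can be inserted into a face incident with $v$.
\end{proof}

For $x\in Z$, put $k(x)=\lfloor|x|/L\rfloor$ and $f(x)=c_{k(x)}(x)$.

\begin{proposition}\label{prop:model}
Every vertex of $\Pi$ is within distance $1$ of $f(Z)$, and
\begin{equation}\label{eq:model}
\Big|\,d_\Pi(f(x),f(y))-\frac{d(x,y)}L\,\Big|\le201\qquad(x,y\in Z).
\end{equation}
Consequently, $\Pi$ is $407$-hyperbolic.
\end{proposition}

\begin{proof}
We use three estimates.
\begin{enumerate}
\item[(a)] If $x,y\in Z_k$ and $\rho(x,y)\le\eps_k$, then $d_\Pi(c_k(x),c_k(y))\le1$.
\item[(b)] If two cells of level at least $k$ are equal or adjacent in $\Pi$, their union has diameter at most $\eps_{k-6}$.
\item[(c)] If $x\in Z_{k+1}$, then $d_\Pi(c_{k+1}(x),c_k(x))\le7$.
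\end{enumerate}
Estimate (a) follows from Lemma~\ref{lem:cells}(1). For (b), segments and small strands of level $k$ have diameter at most $6\eps_{k-5}$, while a cell $c$ of level $k+1$ has diameter at most $\eps_{k-4}$ and meets $\theta(c)$.

For (c), put $c=c_{k+1}(x)$. The claim is clear if the parent strand is small, so suppose it is large. Take an $\eps_k$-connected subset of $Z_k$ which contains $c$ and has diameter at most $\eps_{k-4}$. The cells of level $k$ meeting it form a connected part of the parent strand with diameter less than $\eps_{k-5}$. This part contains no whole segment, so it lies in two consecutive segments. The fan edges give $d_\Pi(c_k(x),\theta(c))\le4$ and $d_\Pi(\theta(c),\psi(c))\le2$, and (c) follows.

\emph{Density.} Let $x\in Z_k$ and let $x'\in Z$ be its ancestor at height $kL$. Then $\rho(x,x')\le\eps_k$ by \eqref{eq:visual}, so $d_\Pi(c_k(x),f(x'))\le1$.

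\emph{Upper bound.} Let $0\le j\le k(x)$. Applying $\psi$ to $f(x)$ a total of $k(x)-j$ times, we reach a cell $c_j(z)$. By (b), $\rho(x,z)\le\sum_{i\ge j}\eps_{i-6}\le\eps_{j-7}$. Descend from $c_j(x)$ and $c_j(z)$ to level $\max\{j-7,0\}$ using (c), and apply (a) there. This gives $d_\Pi(c_j(x),c_j(z))\le99$, and hence
\[
d_\Pi(f(x),c_j(x))\le k(x)-j+99.
\]
Given $x,y\in Z$, take $j=\lfloor(x|y)/L\rfloor$. Then $\rho(x,y)\le\eps_j$, so
\[
d_\Pi(f(x),f(y))\le k(x)+k(y)-2j+199\le d(x,y)/L+201.
\]

\emph{Lower bound.} Let $x\ne y$, and consider a path of length $n$ from $f(x)$ to $f(y)$ whose lowest level is $j$. Select one edge between each pair of consecutive levels on the way down to level $j$, and one on the way up. This leaves $e=n-(k(x)+k(y)-2j)\ge0$ further edges. By (b),
\[
\rho(x,y)\le2\sum_{i\ge j}\eps_{i-6}+e\,\eps_{j-6}\le(4+e)\eps_{j-6}\le\tfrac14\lambda^{7+e/2-j}.
\]
So $(x|y)\ge(j-7-e/2)L$ by \eqref{eq:visual}, and
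\[
d(x,y)=|x|+|y|-2(x|y)\le\big(k(x)+k(y)+2-2j+14+e\big)L=(n+16)L.
\]

Finally, assign to each vertex of $\Pi$ a point of $Z$ whose image is within distance $1$. Distances in $\Pi$ then differ from the corresponding values of $d/L$ by at most $203$. The four point condition thus holds in $\Pi$ with error at most $2\delta/L+4\cdot203\le814$.
\end{proof}

\subsection{Deducing Theorems~\ref{thm:fat} and \ref{thm:planar}}

Note that $L=O_t(\delta+K)$.

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Let $H\subset\Gamma$ have $n$ vertices, and let $Z$ be the set of their ancestors. Construct $\Pi$ and $f$ as above. For each edge $xy$ of $H$, choose a path of length at most $202$ in $\Pi$ from $f(x)$ to $f(y)$. Together with $f(V(H))$, these paths form a subgraph $H'\subset\Pi$ on at most $202n^2$ vertices. Since $\Pi$ is planar and $407$-hyperbolic, \eqref{eq:tw} with $A=K_5$ gives $\tw(H')+1\le C\log(n+1)$ for an absolute constant $C$.

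Give each vertex of $H'$ weight equal to its number of preimages in $V(H)$. By (D2), there is a set $S'$ of at most $C\log(n+1)$ vertices such that every component of $H'-S'$ has weight at most $n/2$. Put
\[
S=\{x\in V(H):d_\Pi(f(x),S')\le202\}.
\]
The path chosen for an edge of $H-S$ avoids $S'$, so $f$ maps each component of $H-S$ into a component of $H'-S'$. Hence $S$ is a balanced separator of $H$. By \eqref{eq:model}, it is a union of $|S'|$ sets of diameter at most $605L$ in $\Gamma$. If $\Gamma$ has bounded degree, these sets have bounded size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
If $\Gamma$ is finite, take $Z=V(\Gamma)$ and replace each edge of $\Pi$ by a path of length $L$.

In general, the finite sets $Z$ closed under ancestors are directed by inclusion. Take an ultrafilter on them which contains $\{Z:Z\supset Z_0\}$ for every such $Z_0$. Let $\Pi^*$ be the ultraproduct of the corresponding graphs $\Pi$, and let $f:V(\Gamma)\to V(\Pi^*)$ be the induced map. Every finite subgraph of $\Pi^*$ embeds in one of the factors, so $\Pi^*$ is planar. Finite distances in $\Pi^*$ are ultralimits of distances in the factors. Hence \eqref{eq:model} holds for all $x,y\in V(\Gamma)$, and the component containing the image of $f$ is $407$-hyperbolic. It remains to pass to a subgraph in which this image is coarsely dense.

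Write $d^*$ for the metric of $\Pi^*$, and let $v$ lie on a geodesic from $f(x)$ to $f(y)$. By \eqref{eq:model}, some vertex $z$ on a geodesic from $x$ to $y$ in $\Gamma$ satisfies
\begin{gather*}
|d^*(f(x),f(z))-d^*(f(x),v)|\le202,\\
d^*(f(x),f(z))+d^*(f(z),f(y))\le d^*(f(x),f(y))+603.
\end{gather*}
The four point condition for $v,f(z),f(x),f(y)$ then gives $d^*(v,f(z))\le202+603+814=1619$.

Choose a geodesic between each pair of image points, and a shortest path to the image from each vertex of these geodesics. Their union is a planar graph, countable if $\Gamma$ is, in which \eqref{eq:model} holds and the image of $f$ is $1619$-dense. Replacing each edge by a path of length $L$ makes $f$ a $(1,1620L)$-quasi-isometry.
\end{proof}

\end{document}
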